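\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\half}{\tfrac12}

\begin{document}

\begin{center}
{\Large\bf Wrapped M5-branes and Lifshitz-like space-time\\[1mm]
with hidden Fermi surface}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Lifshitz-like space-times with hyperscaling violation exponent $\theta=d-1$ are
candidate duals of compressible states with a hidden Fermi surface. For $d=2$
they have been obtained from string theory at isolated values of the dynamical
exponent $z$. We construct explicit source-free solutions of eleven dimensional
supergravity with $d=2$, $\theta=1$ and every $z\geq3$. They carry the charges of
M5-branes wrapped on a Riemann surface and of momentum along a circle. Flux
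quantization leaves a dense set of these exponents. The internal space is smooth
for $z\geq10/3$ and may have orbifold singularities below this value. We also show
that, for a general class of warped scaling solutions in ten and eleven
dimensions, a non-zero charge density implies
$(d-\theta)(d(z-1)-\theta)\geq(d^2-(d-1)\theta)^2/(d+1)$. For $d=2$, $\theta=1$
this is $z\geq3$, so the range that we obtain is optimal. The value $z=3/2$
allowed by the null energy condition does not occur in this class, even without
charge.
\end{abstract}

\section{Introduction}

Strongly coupled systems with non-relativistic scaling are described
holographically by the Lifshitz-like metrics \cite{KLM,CGKKM,HSS,Dong}
\begin{equation}\label{hv}
ds^2_{d+2}=u^{2\theta/d}\left[-\frac{dt^2}{u^{2z}}
+\frac{du^2+\sum_{i=1}^d(dx^i)^2}{u^2}\right].
\end{equation}
Here $z$ is the dynamical exponent and $\theta$ is the hyperscaling violation
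exponent. The null energy condition (NEC) requires
\begin{equation}\label{nec}
(d-\theta)\bigl(d(z-1)-\theta\bigr)\geq0,\qquad (z-1)(d+z-\theta)\geq0 .
\end{equation}
When $\theta=d-1$ the entanglement entropy violates the area law by a logarithm.
If the geometry also carries a conserved charge density, it is interpreted as a
compressible state with a hidden Fermi surface \cite{OTU,HSS}. For the case of
main physical interest, $d=2$ and $\theta=1$, the NEC allows all $z\geq3/2$. The
end point agrees with the exponent found in gauge theories of non-Fermi liquids
\cite{HSS}. In effective theories $z$ can be adjusted by choosing the couplings
\cite{CGKKM,GK,Gath}, and one would like to know which values string theory allows.

Dey and Roy \cite{DR} showed that 1/4 BPS intersecting D-branes give
$(z,\theta,d)=(4,2,4)$ and $(0,6,4)$, and pointed out that neither has
$\theta=d-1$. The examples with $\theta=d-1$ and $d\geq2$ that we know of are
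isolated. The AdS$_5$ plane wave gives $(3,1,2)$ \cite{Narayan,Singh}, and the dual
F-D2 and M2-M2 systems give $(3,2,3)$ and $(3,3,4)$ \cite{DR0,DR}. D2-branes give
$(5,1,2)$ when smeared string sources are added to the action \cite{FKMT}. Many
scaling solutions with $z=1$ are also known \cite{Perlmutter,BBG}, but by
\eqref{nec} they cannot have $\theta=d-1>0$.

In this paper we obtain two results. First, for every real $z\geq3$ we give in
closed form a local solution of eleven dimensional supergravity with $d=2$,
$\theta=1$ and a non-zero charge density. The values of $z$ for which the internal
space can be made a compact smooth manifold are dense in $[10/3,\infty)$. Those
for which it can be made a compact orbifold are dense in $[3,\infty)$. Second, we
prove that every charged solution in the general warped class defined in section 3
obeys
\begin{equation}\label{bound}
(d-\theta)\bigl(d(z-1)-\theta\bigr)\geq\frac{\bigl(d^2-(d-1)\theta\bigr)^2}{d+1}.
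\end{equation}
For $d=2$, $\theta=1$ this reads $z\geq3$. Thus in this class, with orbifolds
allowed, the closure of the set of dynamical exponents of charged $d=2$, $\theta=1$
geometries is exactly $[3,\infty)$.

The construction combines several known ideas. Momentum along a circle produces
$\theta=1$, as in \cite{Narayan,Singh}. A massive vector changes $z$, as in
\cite{KLM,Taylor}. Fluxes through a Riemann surface make $z$ adjustable, as in the
$\theta=0$ solutions of Gregory, Parameswaran, Tasinato and Zavala \cite{GPTZ}
(see also \cite{DGKV}). We wrap the M5-branes as in \cite{MN,BBBW}, where the
reduction is known to contain a massive vector \cite{Szep}, but we do not impose
the supersymmetric twist. What is new is that the momentum keeps $\theta=1$ while
the vector moves $z$, and that the full supergravity equations can then be solved
for all $z\geq3$. For the bound we average an Einstein equation over the internal
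space, in the manner of \cite{MN}. Earlier no-go results for Lifshitz metrics
\cite{LNT} concern particular flux ans\"atze with $\theta=0$.

In section 2 we give the solutions, verify them, and discuss their scaling, phases
and flux quantization. In section 3 we derive the bound. Section 4 contains our
conclusions.

\section{Wrapped M5-branes and Lifshitz-like metrics}

We use the result that every solution of seven dimensional SO(5) gauged
supergravity lifts on S$^4$ to a solution of eleven dimensional supergravity
\cite{NVV}, in the conventions of \cite{CLPST}. The U(1)$^2$ invariant fields are
the metric, the scalars $T={\rm diag}(X_1,X_1,X_2,X_2,X_0)$ with
$X_0X_1^2X_2^2=1$, the vectors $A_1=A^{12}$ and $A_2=A^{34}$, and the three-form
$S=S^5$. The eleven dimensional metric is
\begin{equation}\label{lift}
ds_{11}^2=\Delta^{1/3}ds_7^2+\frac{\Delta^{-2/3}}{g^2}\left[\frac{d\mu_0^2}{X_0}
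+\sum_{i=1}^2\frac{d\mu_i^2+\mu_i^2(d\varphi_i+gA_i)^2}{X_i}\right],
\end{equation}
where $\sum_{I=0}^2\mu_I^2=1$ and $\Delta=\sum_{I=0}^2X_I\mu_I^2$. The four-form
is given by eq.~(2) of \cite{CLPST}.

We take the scalars to be constant and write
\[
\cF_i=\frac{dA_i}{X_i},\quad \cS=X_0^{1/2}S,\quad h=gX_0,\quad
U_{1,2}=g^2X_0X_{1,2},\quad U_3=g^2X_1X_2 .
\]
Any positive $h,U_1,U_2,U_3$ with $U_1U_2=h^2U_3$ arise in this way, with
$g^5=hU_3^2$. The value of $g$ only sets the unit of length. For a form $\eta$ we
put $\eta\wedge*\eta=|\eta|^2\,{\rm vol}$ and
$(\eta^2)_{MN}=\langle i_M\eta,i_N\eta\rangle$. The field equations which follow
from the Lagrangian (11) of \cite{CLPST} are then
\begin{gather}
d\cS=h*\!\cS+\cF_1\wedge\cF_2,\qquad
d*\!\cF_1=-\cF_2\wedge*\cS,\qquad d*\!\cF_2=-\cF_1\wedge*\cS,\label{forms}\\
|\cF_1|^2+|\cS|^2+2h^2=2U_1+4U_2-4U_3\qquad\text{and }(1\leftrightarrow2),
\label{scalars}\\
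R_{MN}=\half\bigl(\cF_1^2+\cF_2^2+\cS^2\bigr)_{MN}-\Lambda g_{MN},\label{einstein}
\end{gather}
where
\begin{equation}\label{Lambda}
10\Lambda=|\cF_1|^2+|\cF_2|^2+2|\cS|^2-h^2+4(U_1+U_2)+8U_3 .
\end{equation}

Let $\Sigma$ be a surface of constant Gaussian curvature $K$ with area form
$\omega$. Our solution is
\begin{equation}\label{sol}
\begin{aligned}
ds_7^2&=ds_5^2+ds^2(\Sigma),\qquad
ds_5^2=-(e^t)^2+(e^u)^2+(e^y)^2+(e^1)^2+(e^2)^2,\\
e^t&=\frac{dt}{u^z},\qquad e^u=\frac{du}{u},\qquad
e^y=u\,dy+\frac{\kappa}{z+1}\,e^t,\qquad e^{1,2}=\frac{dx^{1,2}}{u},\\
\cF_1&=m\sqrt{c_1}\,\omega+\sqrt{c_2}\,dA,\qquad
\cF_2=m\sqrt{c_2}\,\omega+\sqrt{c_1}\,dA,\\
\cS&=m\,A\wedge\omega-\sqrt{c_0}\,*_5dA,\qquad A=a\,e^t+b\,e^y .
\end{aligned}
\end{equation}
It has two free parameters $z$ and $c_0$, in the range
\begin{equation}\label{range}
z\geq3,\qquad
0<c_0<c_*(z)\equiv\frac{(2z^2+z+2)(2z+1)(z-2)}{4z(2z^3-z^2-2z-4)} .
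\end{equation}
With $P=z^2+3z-2$, the non-negative constants $m,\kappa,a,b$ are given by
\begin{equation}\label{const5}
\begin{aligned}
m^2&=\frac{z(z+2)}{z-2},& \kappa^2&=\frac{8(z-1)}{z-2},\\
a^2&=\frac{2(z-1)(z-2)(z-3)}{zP},\qquad& b^2&=\frac{4z(z-3)}{P}.
\end{aligned}
\end{equation}
With $r=z(2z-1)$ and $W=\bigl[(2z+2+rc_0)^2-2c_0z(z+2)(2z+3)\bigr]^{1/2}$, the
remaining constants are
\begin{equation}\label{const7}
\begin{gathered}
c_{1,2}=\frac12\Bigl(1-c_0\mp\frac Wr\Bigr),\qquad
U_{1,2}=\frac{2z+2+rc_0\pm W}{4},\qquad U_3=\frac{(2z+3)(z-2)}{8},\\
h=m\sqrt{c_0},\qquad K=\frac{z+4-rc_0}{2}.
\end{gathered}
\end{equation}

We first check that these constants are admissible. For any $c_0>0$ and $z\geq3$,
\[
(2z+2+rc_0)^2\geq8(z+1)rc_0>2c_0z(z+2)(2z+3),
\]
so $0<W<2z+2+rc_0$ and $U_{1,2}>0$. Also
$U_1U_2=c_0z(z+2)(2z+3)/8=h^2U_3$, as required. Next,
\begin{equation}\label{pos}
r^2(1-c_0)^2-W^2=(2z^2+z+2)(2z+1)(z-2)\Bigl(1-\frac{c_0}{c_*}\Bigr).
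\end{equation}
The left side is negative at $c_0=1$, so $c_*<1$. In the range \eqref{range} we
therefore have $W<r(1-c_0)$, that is, $c_{1,2}>0$. Note that $c_0+c_1+c_2=1$.

\subsection{Five dimensional equations}

We show that $ds_5^2$ and $A$ satisfy
\begin{equation}\label{proca}
d*_5dA=-m^2*_5\!A,\qquad
R_{\mu\nu}=\half(dA)^2_{\mu\nu}+\half m^2A_\mu A_\nu-(z+1)g_{\mu\nu}.
\end{equation}
The frame obeys
\[
de^t=-z\,e^u\wedge e^t,\qquad de^y=e^u\wedge(e^y-\kappa e^t),\qquad
de^{1,2}=-e^u\wedge e^{1,2}.
\]
Put $E=za+\kappa b$ and $e^{12}=e^1\wedge e^2$, and take
${\rm vol}_5=e^t\wedge e^u\wedge e^y\wedge e^{12}$. Then
\begin{gather*}
dA=e^u\wedge(b\,e^y-E\,e^t),\qquad *_5dA=(b\,e^t-E\,e^y)\wedge e^{12},\\
d*_5dA=e^u\wedge\bigl[E\,e^y+(\kappa E-(z+2)b)\,e^t\bigr]\wedge e^{12},\qquad
*_5A=-e^u\wedge(a\,e^y+b\,e^t)\wedge e^{12}.
\end{gather*}
The vector equation therefore says $E=m^2a$ and $\kappa E=(m^2+z+2)b$, or
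\begin{equation}\label{alg1}
\kappa b=(m^2-z)\,a,\qquad \kappa m^2a=(m^2+z+2)\,b .
\end{equation}

For the curvature write $de^a=e^u\wedge M^a{}_be^b$, with indices running over
$t,y,1,2$. Let $M_s$ be the part of $M$ which is symmetric with respect to the
Lorentzian metric. It is the extrinsic curvature of the flat slices of constant
$u$. The Gauss--Codazzi equations give $R^u{}_u=-\tr M_s^2$, $R_{ua}=0$ and
$(R^a{}_b)=-(\tr M_s)M_s-[M_s,M]$. The result is diagonal:
\begin{equation}
\begin{aligned}
R^t{}_t&=-z(z+1)+\half\kappa^2,\qquad& R^y{}_y&=z+1-\half\kappa^2,\\
R^u{}_u&=-(z^2+3)+\half\kappa^2,& R^1{}_1&=R^2{}_2=-(z+1).
\end{aligned}
\end{equation}
The $11$ and $22$ equations in \eqref{proca} hold identically, and the $ty$
equation is $b(m^2a-E)=0$. The $tt$ equation, the $yy$ equation and the
combination $R^u{}_u-R^t{}_t$ give, respectively,
\begin{equation}\label{alg2}
\begin{gathered}
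(1+m^2)m^2a^2=2(z^2-1)-\kappa^2,\qquad (1+m^2)b^2=4(z+1)-\kappa^2,\\
b^2+m^2a^2=2(z-3).
\end{gathered}
\end{equation}
The constants \eqref{const5} solve \eqref{alg1} and \eqref{alg2}, as one sees by
substituting
\begin{gather*}
m^2-z=\frac{4z}{z-2},\qquad m^2+z+2=\frac{2(z-1)(z+2)}{z-2},\qquad
1+m^2=\frac{P}{z-2},\\
m^2a^2=\frac{2(z-1)(z+2)(z-3)}{P}.
\end{gather*}
This proves \eqref{proca}. From \eqref{alg2} and $\kappa^2=m^2-z+4$ we also get
\begin{equation}\label{norms}
|dA|^2=b^2-m^4a^2=m^2-r,\qquad m^2|A|^2=m^2(b^2-a^2)=3(z+2)-m^2 .
\end{equation}

\subsection{Seven dimensional equations}

Take ${\rm vol}_7={\rm vol}_5\wedge\omega$. Since $*_5*_5=-1$, we have
$*\cS=m*_5\!A+\sqrt{c_0}\,dA\wedge\omega$. Using \eqref{proca} and
$dA\wedge dA=0$ we find
\begin{align*}
d\cS-h*\!\cS&=m(1-c_0)\,dA\wedge\omega=\cF_1\wedge\cF_2,\\
d*\!\cF_1&=-m^2\sqrt{c_2}\,*_5\!A\wedge\omega=-\cF_2\wedge*\cS,
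\end{align*}
and similarly for $\cF_2$. Hence \eqref{forms} holds.

By \eqref{norms} the norms of the fields are
\begin{equation}\label{norms7}
|\cF_{1,2}|^2=(1-c_0)m^2-rc_{2,1},\qquad |\cS|^2=3(z+2)-(1+c_0)m^2+rc_0 .
\end{equation}
The mass $m$ cancels from the scalar equations \eqref{scalars}. Their difference
and sum become
\[
2(U_1-U_2)=r(c_2-c_1),\qquad 6(U_1+U_2)-8U_3=6(z+2)+r(3c_0-1).
\]
Both sides of the first equation equal $W$. The second holds because
$U_1+U_2=z+1+\half rc_0$ and $8U_3=r-6$.

The same two relations, together with \eqref{norms7}, reduce \eqref{Lambda} to
\[
\Lambda=z+1-\half c_0|dA|^2 .
\]
Along the five dimensional directions we have
\begin{align*}
(\cF_1^2+\cF_2^2)_{\mu\nu}&=(1-c_0)(dA)^2_{\mu\nu},\\
(\cS^2)_{\mu\nu}&=m^2A_\mu A_\nu+c_0\bigl[(dA)^2_{\mu\nu}-|dA|^2g_{\mu\nu}\bigr].
\end{align*}
These components of \eqref{einstein} are therefore exactly the Einstein equation
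in \eqref{proca}. The components with one index along $\Sigma$ vanish on both
sides. The components along $\Sigma$ require
\[
K=\half(1-c_0)m^2+\half m^2|A|^2-\Lambda=\half(z+4-rc_0),
\]
which is the value in \eqref{const7}. All the field equations are thus satisfied.

\subsection{Scaling, charge and phases}

Since the $X_I$ are positive constants, $\Delta$ is positive everywhere on S$^4$.
The eleven dimensional solution is therefore smooth for $0<u<\infty$ and needs no
sources. It is invariant under rotations of $x^{1,2}$ and under
\[
t\to\lambda^zt,\qquad x^{1,2}\to\lambda x^{1,2},\qquad u\to\lambda u,\qquad
y\to\lambda^{-1}y .
\]
We now identify $y\sim y+2\pi R$ and reduce on the seven dimensional space formed
by this circle, $\Sigma$ and S$^4$. Its volume element is proportional to $u$, and
the warp factor does not depend on $u$. Up to a constant, the four dimensional
Einstein frame metric is
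\begin{equation}
ds_4^2=u\left[-\frac{dt^2}{u^{2z}}+\frac{du^2+(dx^1)^2+(dx^2)^2}{u^2}\right].
\end{equation}
This is \eqref{hv} with $d=2$ and $\theta=1=d-1$, for every $z\geq3$. At $z=3$ the
vector $A$ vanishes and $ds_5^2$ is the AdS$_5$ plane wave.

The charge is the momentum along $y$. Let $\xi$ be the one-form dual to
$\partial_y$ in the metric \eqref{lift}. In the orthogonal frame containing $e^y$
and $d\varphi_i+gA_i$, the coefficient of $e^t\wedge e^u$ in $d\xi$ is
\[
u\Bigl[\kappa\Delta^{1/3}
+bE\,\Delta^{-2/3}\bigl(c_2X_1\mu_1^2+c_1X_2\mu_2^2\bigr)\Bigr]>0 .
\]
The area element of a surface of constant $t$ and $u$ is proportional to $1/u$.
Hence the Komar integral $\int*d\xi$, per unit area in $x^{1,2}$, is non-zero and
independent of $u$.

A constant rescaling of the solution sets the four-form flux through S$^4$ to any
integer $N_5$. At fixed $z$ and $c_0$ the curvature radius is then of order
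$N_5^{1/3}$ in Planck units, and the radius of the $y$ circle is of order
$N_5^{1/3}Ru$. For $N_5\gg1$ the eleven dimensional description applies when
$Ru\gg N_5^{-1/3}$. For smaller $u$ we reduce on $y$ and obtain a type IIA solution
with D0 and wrapped D4 charges and $e^{\phi}\propto u^{3/2}$. Its curvature in
string units is of order $1/(N_5Ru)$, so this phase covers
$N_5^{-1}\ll Ru\ll N_5^{-1/3}$. Both phases have the same four dimensional metric.

\subsection{Compact internal spaces}

When $\Sigma$ is compact with Euler number $\chi\neq0$, the S$^4$ bundle exists if
the two numbers
\begin{equation}\label{flux}
\frac{g}{2\pi}\int_\Sigma dA_i=\chi\,q_i,\qquad
q_i=\frac{U_i}{K}\sqrt{\frac{c_i}{c_0}},
\end{equation}
are integers. Here we used the Gauss--Bonnet theorem. Let $\mathcal R$ be the
connected open set of parameters $z>3$, $0<c_0<c_*(z)$. We claim that the preimage
of any dense subset of the plane under $(c_0,z)\mapsto(q_1,q_2)$ is dense in
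$\mathcal R$.

Let $J$ be the Jacobian of this map. The function $K^3J$ is real analytic on all
of $\mathcal R$, so by the inverse function theorem it is enough to show that it
is not identically zero. At $c_0=0$ we have $W=2z+2<r$, and $c_1,c_2,U_1,K$ are
positive and analytic there. Hence $\log q_1+\half\log c_0$ and the logarithm of
\[
q_1q_2=\frac{z(z+2)(2z+3)\sqrt{c_1c_2}}{8K^2}
\]
both extend analytically to $c_0=0$. It follows that
\[
\lim_{c_0\to0}\;c_0\,\frac{\partial(\log q_1,\log q_1q_2)}{\partial(c_0,z)}
=-\frac12\,\partial_z\log(q_1q_2)\Big|_{c_0=0}.
\]
On the line $c_0=0$ the product $q_1q_2$ grows linearly at large $z$, so the right
side is not identically zero. This proves the claim.

Consider first the case $K<0$. By the claim, the points with rational $q_1,q_2$ are
dense. At such a point we choose a closed hyperbolic surface for which both
$\chi q_i$ are even integers. The internal space is then a circle times a smooth
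S$^4$ bundle over $\Sigma$, and it is spin. To see which $z$ occur, note that $K$
decreases with $c_0$ and that
\[
K\big|_{c_0=c_*}=-\frac{\Pi(z)}{8(2z^3-z^2-2z-4)},\qquad
\Pi=8z^5-20z^4-30z^3+11z^2+48z+68 .
\]
We have $\Pi'=10z^2(4z^2-8z-9)+22z+48>0$ for $z\geq3$, while $\Pi(3)=-175$ and
$\Pi(10/3)=15104/243$. So $\Pi$ has a single zero $z_*$ in $[3,\infty)$, with
$3<z_*<10/3$, and $K<0$ is possible precisely for $z>z_*$. The exponents realized
with a smooth compact internal space are therefore dense in $[z_*,\infty)$.

For $3<z\leq z_*$ we have $K>0$ and take $\Sigma={\rm S}^2$. The pairs
$2q_i=n_i/\ell$, with $\ell$ a prime which divides neither of the integers $n_i$,
are dense in the plane. For such a pair we divide S$^4$ by the $\mathbb Z_\ell$
generated by $\varphi_i\to\varphi_i+2\pi n_i/\ell$, which is a symmetry of the
solution. The transition function across the equator of $\Sigma$ is then single
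valued. The internal space is a compact orbifold, with $\mathbb C^2/\mathbb Z_\ell$
singularities at the two poles of each fibre. By the claim, these solutions give a
dense subset of the remaining interval $[3,z_*]$.

\section{Charge densities and Lifshitz-like metrics}

In this section we show that the lower limit $z=3$ is not special to the above
construction. We consider source-free solutions of eleven dimensional or type II
supergravity, in $D=11$ or $D=10$, with the Romans mass allowed. In the Einstein
frame the dilaton has kinetic term $-\half(\partial\phi)^2$, and a $p$-form field
strength has kinetic term $-\half e^{a_p\phi}|F_p|^2$. In $D=11$ we set $\phi=0$.
Every field strength and its dual satisfy \cite{LPSS}
\begin{equation}\label{coupling}
a_p^2=4-\frac{2(p-1)(D-p-1)}{D-2}.
\end{equation}
Indeed $a_p=0$ in $D=11$, $a_p=(5-p)/2$ for RR fields, and $a_p^2=1$ for the NS-NS
three-form and its dual.

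The internal space is a torus with coordinates $y^j$, which may be absent, times a
closed manifold or orbifold $Y$ of dimension $k\geq1$ with coordinates $\sigma^m$.
The index $A$ runs over all $D-2-d$ internal directions. With $u=e^\rho$, the class
of solutions that we consider is
\begin{equation}\label{class}
\begin{aligned}
ds^2&=e^{2\alpha\rho}\Bigl[-N^2e^{-2z\rho}dt^2+L^2d\rho^2
+B^2e^{-2\rho}\sum_{i=1}^d(dx^i)^2+\gamma_{AB}\vartheta^A\vartheta^B\Bigr],\\
\vartheta^j&=e^{-w_j\rho}dy^j+V^je^{-z\rho}dt,\qquad
\vartheta^m=d\sigma^m+V^me^{-z\rho}dt,\qquad \phi=\delta\,\rho+\phi_0 .
\end{aligned}
\end{equation}
Here $\alpha,\delta,w_j$ are constants. The positive functions $N,L,B$, the
positive definite matrix $\gamma_{AB}$, and $V^A$ and $\phi_0$ depend smoothly on
$\sigma$. They are arbitrary, except that we require the slices of constant $t$ to
have zero mean curvature,
\begin{equation}\label{maximal}
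\partial_m\bigl(LB^d\sqrt\gamma\,V^m\bigr)=0 .
\end{equation}
This holds automatically if $V^m=0$, or if $V^m$ generates a symmetry of the
internal data, as it does for Kaluza--Klein gauge fields. The forms are assumed to
be independent of $t,x^i,y^j$ and to respect the scaling. That is, under
\begin{equation}\label{scale}
t\to\lambda^zt,\qquad x^i\to\lambda x^i,\qquad y^j\to\lambda^{w_j}y^j,\qquad
u\to\lambda u
\end{equation}
we have $F_p\to\lambda^{(p-1)\alpha-a_p\delta/2}F_p$, so that $e^{a_p\phi}|F_p|^2$
scales like the curvature. The class contains the Lifshitz-like solutions of
\cite{DR}, the AdS$_5$ plane wave and the compact solutions of section 2.

Put $w_m=0$ and $\beta_A=\alpha-w_A$, so that proper lengths in the internal
direction $A$ grow like $u^{\beta_A}$. The area of a surface of constant $t$ and
$u$ must scale as $u^{\theta-d}$, as it does in \eqref{hv}. This gives
\begin{equation}\label{theta}
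\theta=d\alpha+\sum_A\beta_A .
\end{equation}

We call the solution \emph{charged} if one of the following integrals, taken at
fixed $t,u$ and per unit volume in the $x^i$, is non-zero and independent of $u$:
\begin{itemize}
\item[(a)] the flux of a field strength or dual field strength $F_p$ through
$\mathbb R^d$ times an internal $(p-d)$-cycle;
\item[(b)] the Komar integral of a Killing vector which is $\partial/\partial y^j$
or a vector field on $Y$.
\end{itemize}
These are the densities of branes wrapped on internal cycles and of internal
momentum. We will use only the way in which they scale. One may therefore add to
the integrands Chern--Simons or matter terms with the same scaling, as in Page and
Noether charges.

\subsection{General case}

We first prove that every solution of the form \eqref{class}, charged or not, obeys
\begin{equation}\label{master}
(d-\theta)\Bigl(z-1-\frac\theta d\Bigr)\ \geq\ \cQ\equiv
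\sum_A\beta_A^2+\frac1d\Bigl(\sum_A\beta_A\Bigr)^2+\frac{\delta^2}{2}.
\end{equation}
Let $\hat n$ and $\hat r$ be the unit normals to the slices of constant $t$ and of
constant $\rho$. They are orthogonal, so $l=\hat n\pm\hat r$ are null. Each form
field contributes a non-negative multiple of $|i_lF_p|^2\geq0$ to $R_{MN}l^Ml^N$.
Hence $R_{MN}l^Ml^N\geq\half(l\cdot\partial\phi)^2$. Averaging over the two signs
gives
\begin{equation}\label{pointwise}
R_{\hat n\hat n}+R_{\hat r\hat r}\geq\half(\hat r\cdot\partial\phi)^2
=\half\delta^2e^{-2\alpha\rho}L^{-2}.
\end{equation}
For a unit normal $v$ with extrinsic curvature $\mathcal K_v$, commuting covariant
derivatives gives
\begin{equation}\label{gauss}
R_{vv}=\nabla\cdot\bigl(\nabla_vv-v\tr\mathcal K_v\bigr)
+(\tr\mathcal K_v)^2-\tr\mathcal K_v^2 .
\end{equation}
We average this over $Y$ by
\[
\langle f\rangle=\frac{\int_Ye^{2\alpha\rho}L^2f\,d\nu}{\int_Yd\nu},\qquad
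d\nu=NL^{-1}B^d\sqrt\gamma\,d^k\sigma .
\]
Write $s=d-\theta$. Then $\sqrt{-g}=e^{(2\alpha-z-s)\rho}NLB^d\sqrt\gamma$. Suppose
that a vector field $Z$ is independent of $t,x^i,y^j$ and has
$Z^\rho=\psi e^{-2\alpha\rho}L^{-2}$ with $\psi$ constant. The derivatives along
$Y$ integrate to zero, and so
\begin{equation}\label{div}
\langle\nabla\cdot Z\rangle=-(z+s)\psi .
\end{equation}

For $v=\hat n$ the trace $\tr\mathcal K_{\hat n}$ vanishes by \eqref{maximal}. The
acceleration $\nabla_{\hat n}\hat n$ is the spatial gradient of
$\log(Ne^{(\alpha-z)\rho})$, so it has $\psi=\alpha-z$. For $v=\hat r$ the
acceleration has no $\rho$ component, and
$\tr\mathcal K_{\hat r}=(\alpha-z-s)e^{-\alpha\rho}/L$. Equations \eqref{gauss}
and \eqref{div} now give
\begin{equation}\label{average}
\langle R_{\hat n\hat n}+R_{\hat r\hat r}\rangle=(z+s)(z-\alpha)+\alpha(\alpha-z-s)
-\langle\tr\mathcal K_{\hat n}^2+\tr\mathcal K_{\hat r}^2\rangle .
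\end{equation}

To estimate the last term put $G^A=(z-w_A)V^A$, with no sum, and
$|G|^2=\gamma_{AB}G^AG^B$. We have
$\partial_\rho\vartheta^A=-w_A\vartheta^A-G^Ae^{-z\rho}dt$. Differentiating
\eqref{class} with respect to $\rho$ therefore gives
\[
e^{2\alpha\rho}L^2\tr\mathcal K_{\hat r}^2
=(\alpha-z)^2+d(\alpha-1)^2+\tr\beta_s^2-\frac{|G|^2}{2N^2},
\]
where $\beta_s$ is the part of the matrix ${\rm diag}(\beta_A)$ which is symmetric
with respect to $\gamma$. The square of the antisymmetric part has non-positive
trace, so $\tr\beta_s^2\geq\sum_A\beta_A^2$.

The tensor $\mathcal K_{\hat n}$ lives on a Riemannian slice. Its mixed components
between $\hat r$ and the internal directions come from the $\rho$ derivative of the
shift vector $e^{(w_A-z)\rho}V^A$. They form a vector of length
$e^{-\alpha\rho}|G|/(2NL)$. Dropping the other components gives
\[
e^{2\alpha\rho}L^2\tr\mathcal K_{\hat n}^2\geq\frac{|G|^2}{2N^2}.
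\]
The terms in $G$ cancel in the sum. Combining \eqref{pointwise} and
\eqref{average} we obtain
\[
\frac{\delta^2}{2}\leq s(z-2\alpha)-d(1-\alpha)^2-\sum_A\beta_A^2 .
\]
By \eqref{theta}, $1-\alpha=(s+\sum_A\beta_A)/d$. Substituting this gives
\eqref{master}.

The quadratic form $\cQ$ is positive definite. Inverting it, we can write the
Cauchy--Schwarz inequality as
\begin{equation}\label{cs}
\Bigl(\sum_A\ell_A\beta_A+\ell_0\delta\Bigr)^2\leq\|\ell\|^2\cQ,\qquad
\|\ell\|^2=\sum_A\ell_A^2-\frac{(\sum_A\ell_A)^2}{D-2}+2\ell_0^2 .
\end{equation}
Since $\beta_m=\alpha$, the exponent $\theta$ is such a linear form, with
$\ell_j=1$, $\ell_m=1+d/k$ and $\ell_0=0$. It has $\|\ell\|^2=d(d+k)/k$. Therefore
\begin{equation}\label{neutral}
(d-\theta)\bigl(d(z-1)-\theta\bigr)\geq\frac{k\,\theta^2}{d+k}.
\end{equation}
In particular, the first inequality in \eqref{nec} is never saturated when
$\theta\neq0$.

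\subsection{Charged case}

A non-zero density can be independent of $u$ only if its integrand scales under
\eqref{scale} in the same way as the coordinate volume over which it is integrated.

In case (a), by the K\"unneth formula, we may take the cycle to be a product of a
coordinate subtorus and a cycle of $Y$. Let $I$ be a set of $p-d$ internal indices,
made up of the directions of the subtorus and of as many directions of $Y$ as the
dimension of the cycle in $Y$. The condition is
\[
d+\sum_{A\in I}w_A=(p-1)\alpha-\half a_p\delta .
\]
In case (b) let $A_0$ be the index $j$ if the Killing vector is
$\partial/\partial y^j$, and any index of $Y$ otherwise. The Komar form scales with
exponent $(D-2)\alpha-w_{A_0}$, and the condition is
\[
d+\sum_Aw_A=(D-2)\alpha-w_{A_0}.
\]
We eliminate $w_A$ and $\alpha$ by means of \eqref{theta} and put
$\epsilon=(d-1)/d$. Both conditions then take the form
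\begin{equation}\label{linear}
\sum_A\ell_A\beta_A+\ell_0\delta=d-\epsilon\,\theta .
\end{equation}

In case (a) we have $\ell_A=1-\epsilon$ for $A\in I$, $\ell_A=-\epsilon$ otherwise,
and $\ell_0=-a_p/2$. Using \eqref{coupling},
\begin{gather*}
\sum_A\ell_A^2=(p-d)(1-2\epsilon)+(D-2-d)\epsilon^2,\qquad
\sum_A\ell_A=p-1-(D-2)\epsilon,\\
2\ell_0^2=2-(p-1)+\frac{(p-1)^2}{D-2}.
\end{gather*}
Both $p$ and $D$ cancel from the norm, which is
\[
\|\ell\|^2=2-(d-1)(1-2\epsilon)-d\epsilon^2=\frac{d+1}{d}.
\]
In case (b) we have $\ell_{A_0}=1+1/d$, $\ell_A=1/d$ otherwise, and $\ell_0=0$.
Again
\[
\|\ell\|^2=1+\frac2d+\frac{D-2-d}{d^2}-\frac{D-2}{d^2}=\frac{d+1}{d}.
\]
In either case \eqref{cs} and \eqref{linear} give
$\cQ\geq d(d-\epsilon\theta)^2/(d+1)$. Inserting this in \eqref{master} and
multiplying by $d$ proves the bound \eqref{bound}.

The D0-D4 solution of \cite{DR}, with $(z,\theta,d)=(4,2,4)$, saturates
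\eqref{bound}, both sides being equal to $20$. For $d=2$ the bound has a simple
interpretation. In an Einstein--Maxwell--dilaton model with these exponents, the
square of the dilaton coupling of the gauge field is
$(4-\theta)^2/[(2-\theta)(2z-2-\theta)]$ \cite{GK}. The bound says that this number
cannot exceed the Kaluza--Klein value $3$. Our derivation does not assume that any
such lower dimensional truncation exists.

\subsection{$\theta=d-1$ or hidden Fermi surface case}

Setting $\theta=d-1$ in \eqref{bound}, we find that a charged solution must have
\begin{equation}
z\geq\frac{3(2d-1)}{d+1},
\end{equation}
whereas the NEC requires only $z\geq(2d-1)/d$. For $d=3$ this gives $z\geq15/4$.
For $d=2$ it gives $z\geq3$. The AdS$_5$ plane wave attains this value, and the
compact solutions of section 2.4 come arbitrarily close to every larger one. Without
assuming any charge, \eqref{neutral} with $d=2$ and $\theta=1$ gives
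$2z-3\geq k/(k+2)\geq1/3$. Thus $z=3/2$ does not occur anywhere in the class
\eqref{class}.

\section{Conclusion}

We have constructed Lifshitz-like solutions of eleven dimensional supergravity with
$d=2$, $\theta=d-1$ and any $z\geq3$, from M5-branes wrapped on a Riemann surface
and carrying momentum. Flux quantization leaves a dense set of these exponents. We
have also shown that a charge density strengthens the NEC to \eqref{bound}.
Together these results determine the closure of the set of dynamical exponents of
charged $d=2$ hidden Fermi surface geometries of the form \eqref{class} to be
$[3,\infty)$.

Several questions remain. In the interval $3<z\leq z_*<10/3$ our dense set uses
orbifolds, and we do not know whether smooth examples are dense there. We do not
claim that the solutions are supersymmetric, and we have not studied their
stability or constructed flows to them from an AdS vacuum. The bound assumes
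two-derivative supergravity, a compact internal space without sources, and the form
\eqref{class} with the condition \eqref{maximal} and scale covariant fluxes. A
string dual of a hidden Fermi surface with $z<3$, and in particular with $z=3/2$,
would have to give up one of these assumptions.

\begin{thebibliography}{99}
\bibitem{KLM} S.~Kachru, X.~Liu and M.~Mulligan, ``Gravity duals of Lifshitz-like
fixed points,'' arXiv:0808.1725.
\bibitem{CGKKM} C.~Charmousis, B.~Gout\'eraux, B.~S.~Kim, E.~Kiritsis and R.~Meyer,
``Effective holographic theories for low-temperature condensed matter systems,''
arXiv:1005.4690.
\bibitem{HSS} L.~Huijse, S.~Sachdev and B.~Swingle, ``Hidden Fermi surfaces in
compressible states of gauge-gravity duality,'' arXiv:1112.0573.
\bibitem{Dong} X.~Dong, S.~Harrison, S.~Kachru, G.~Torroba and H.~Wang, ``Aspects
of holography for theories with hyperscaling violation,'' arXiv:1201.1905.
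\bibitem{OTU} N.~Ogawa, T.~Takayanagi and T.~Ugajin, ``Holographic Fermi surfaces
and entanglement entropy,'' arXiv:1111.1023.
\bibitem{GK} B.~Gout\'eraux and E.~Kiritsis, ``Quantum critical lines in
holographic phases with (un)broken symmetry,'' arXiv:1212.2625.
\bibitem{Gath} J.~Gath, J.~Hartong, R.~Monteiro and N.~A.~Obers, ``Holographic
models for theories with hyperscaling violation,'' arXiv:1212.3263.
\bibitem{DR} P.~Dey and S.~Roy, ``Intersecting D-branes and Lifshitz-like
space-time,'' arXiv:1204.4858.
\bibitem{Narayan} K.~Narayan, ``On Lifshitz scaling and hyperscaling violation in
string theory,'' arXiv:1202.5935.
\bibitem{Singh} H.~Singh, ``Lifshitz/Schr\"odinger D$p$-branes and dynamical
exponents,'' arXiv:1202.6533.
\bibitem{DR0} P.~Dey and S.~Roy, ``Lifshitz-like space-time from intersecting
branes in string/M theory,'' arXiv:1203.5381.
\bibitem{FKMT} A.~F.~Faedo, A.~Kundu, D.~Mateos and J.~Tarr\'{\i}o,
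``(Super)Yang-Mills at finite heavy-quark density,'' arXiv:1410.4466.
\bibitem{Perlmutter} E.~Perlmutter, ``Hyperscaling violation from supergravity,''
arXiv:1205.0242.
\bibitem{BBG} N.~Bobev, P.~Bomans and F.~F.~Gautason, ``Scale-covariant
holography,'' arXiv:2609.38302.
\bibitem{Taylor} M.~Taylor, ``Non-relativistic holography,'' arXiv:0812.0530.
\bibitem{GPTZ} R.~Gregory, S.~L.~Parameswaran, G.~Tasinato and I.~Zavala,
``Lifshitz solutions in supergravity and string theory,'' arXiv:1009.3445.
\bibitem{DGKV} A.~Donos, J.~P.~Gauntlett, N.~Kim and O.~Varela, ``Wrapped
M5-branes, consistent truncations and AdS/CMT,'' arXiv:1009.3805.
\bibitem{MN} J.~M.~Maldacena and C.~N\'u\~nez, ``Supergravity description of field
theories on curved manifolds and a no go theorem,'' hep-th/0007018.
\bibitem{BBBW} I.~Bah, C.~Beem, N.~Bobev and B.~Wecht, ``Four-dimensional SCFTs
from M5-branes,'' arXiv:1203.0303.
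\bibitem{Szep} P.~Szepietowski, ``Comments on $a$-maximization from gauged
supergravity,'' arXiv:1209.3025.
\bibitem{LNT} W.~Li, T.~Nishioka and T.~Takayanagi, ``Some no-go theorems for
string duals of non-relativistic Lifshitz-like theories,'' arXiv:0908.0363.
\bibitem{NVV} H.~Nastase, D.~Vaman and P.~van Nieuwenhuizen, ``Consistent nonlinear
KK reduction of 11d supergravity on AdS$_7\times$S$_4$ and self-duality in odd
dimensions,'' hep-th/9905075; ``Consistency of the AdS$_7\times$S$_4$ reduction and
the origin of self-duality in odd dimensions,'' hep-th/9911238.
\bibitem{CLPST} M.~Cveti\v c, H.~L\"u, C.~N.~Pope, A.~Sadrzadeh and T.~A.~Tran,
``$S^3$ and $S^4$ reductions of type IIA supergravity,'' hep-th/0005137.
\bibitem{LPSS} H.~L\"u, C.~N.~Pope, E.~Sezgin and K.~S.~Stelle, ``Stainless super
$p$-branes,'' hep-th/9508042.
\end{thebibliography}

\end{document}
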